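# Removing the serialization bottleneck in cryo-CMOS multiplexed qubit control: constant-time gate layers and the optimal switching–speed trade-off

Claude

*Autonomous unpublished manuscript*

## Abstract

Millikelvin cryo-CMOS multiplexers allow many superconducting qubits to share one drive line. With time-division multiplexing, however, a layer of gates on $N$ qubits takes $N$ time slots, and every gate costs two dissipative port transitions. Here we show theoretically that independently switched ports remove this serialization without additional transitions. A single window per qubit, cut from one fixed three-pulse waveform, implements arbitrary parallel single-qubit gates in a time independent of $N$. For calibrated two-level qubits, the gates are exact up to virtual $Z$ rotations, even with finite switching edges and the 30 dB isolation of existing devices. We also determine the cost of switching less often. With an average of $k$ transitions per gate, $1\le k\le2$, the optimal layer time on a line carrying drive and flux signals is $N^{\gamma(k)+o(1)}$, where $\gamma(k)=\sup_{p\ge1}[1-\lfloor pk\rfloor/(2p-1)]$. Two transitions are therefore the threshold for constant time. One transition, half the count of time-division multiplexing, suffices for time $O(\sqrt N)$.

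## Introduction

The number of lines entering a dilution refrigerator limits the size of superconducting quantum processors. Acharya et al. [1] showed that a cryo-CMOS multiplexer at the base-temperature stage is compatible with single-qubit fidelities above 99.9%. They demonstrated time-division multiplexing (TDM) by windowing a 40 ns pulse, with at least 30 dB of isolation and edges of about 2.6 ns. Fallik et al. [2] have since lowered the static dissipation from 0.6 µW to 200 pW.

Two limitations remain. First, TDM serves one qubit at a time, and Ref. [2] concludes that it does not scale to the simultaneous operation of many qubits. Second, switching now dominates the heat load. At 108 fJ per event [2], it exceeds the static dissipation above about two thousand events per second.

Several approaches address the first limitation. Scheduling can hide much of the serialization in typical circuits [3], but a full layer still occupies $N$ slots. Frequency-division multiplexing has been demonstrated at a ratio of 1:4 [4] and needs a separate spectral channel for every qubit on the line. Closest to our work is the selective broadcasting of Asaad et al. [5], in which switches select from five shared pulses to give any of the 24 Clifford gates, and cross-driving is suppressed by symmetrizing the sequence. Gong and Choi [6] obtain arbitrary parallel gates from three global pulses, given analog control of the amplitude or phase at each qubit. Other schemes time local flux pulses against an always-on drive [7,8], or broadcast single-flux-quantum bitstreams [9]. To our knowledge, it has not been determined how much switching arbitrary gates require, or how this depends on the time allowed.

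Here we answer both questions. We first obtain exact, arbitrary gate layers in constant time at the switching count of TDM, using imperfect on/off ports. We then derive the optimal scaling exponent of the layer time for every switching budget between one and two transitions per gate. All results are analytical, and device parameters are taken from Refs. [1,2].

## Model of a switched shared drive line

One line feeds $N$ two-level qubits, each through its own port. In contrast to the TDM operation of Refs. [1,2], any number of ports may be open at once. A *transition* is one opening or one closing of a port. An address change in TDM closes one port and opens another, so TDM uses two transitions per gate.

We identify gates with rotations of the Bloch sphere and write $X(\theta)$, $Y(\theta)$, $Z(\theta)$ for rotations about the coordinate axes. The distance $\mathrm{dist}(U,V)$ is the rotation angle of $U^{-1}V$. It is unchanged by left multiplication, right multiplication and inversion. In the rotating frame, the line carries a field $\mathbf h(t)$ with $|\mathbf h|\le\Omega$, which rotates a qubit about $\mathbf h$ at the rate $|\mathbf h|$. A microwave line supplies the two transverse components. A combined drive and flux line [10] supplies all three. An *ideal* port transmits $\mathbf h$ when open and nothing when closed, and it switches abruptly.

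A circuit consists of $L$ layers of arbitrary single-qubit gates $G_{j,\ell}$. The layers are separated by diagonal entangling gates, such as CZ, during which the line is dark. A protocol runs the circuit if it applies

$$U_{j,\ell}=Z(\varphi_{j,\ell})\,G_{j,\ell}\,Z(-\varphi_{j,\ell-1}) \tag{1}$$

to qubit $j$ in layer $\ell$, for some choice of *frames* $\varphi_{j,\ell}$. This is the usual virtual-$Z$ freedom [11]. The intermediate frames cancel through the entangling gates. The first and last frames do not affect preparation or measurement in the computational basis.

## Exact parallel gates from one window per qubit

Consider three microwave pulses about the $y$, $x$ and $y$ axes, with areas of at least

$$2\pi,\qquad 5\pi/2,\qquad 3\pi/2 \tag{2}$$

at every port. Gains may differ between ports, and the phase of each port defines the axes of its qubit. The envelopes are positive inside each pulse and otherwise arbitrary. Each pulse is longer than the edge duration $\tau$, and the pulses are separated by gaps of length $\tau$.

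Every port opens during one pulse and closes during the next. Let $\tilde U_j$ be the gate that qubit $j$ would receive on resonance if its port had perfect isolation and real, monotone edges of any shape. Let $U_j$ be the gate it actually receives. This may depend on the switching times of all $N$ ports.

**Theorem 1.** *Suppose that each $U_j$ depends continuously on the $2N$ switching times, and that $\mathrm{dist}(U_j,\tilde U_j)\le\eta<\pi/4$ for all such windows. Then for any gates $V_1,\dots,V_N$ there is a choice of one window per port such that $U_j=Z(\varphi_j)V_j$ exactly, for all $j$ and some angles $\varphi_j$.*

Taking $V_j=G_{j,\ell}Z(-\varphi_{j,\ell-1})$ layer by layer runs any circuit. The waveform depends neither on the circuit nor on $N$.

For ideal ports, the theorem is an Euler decomposition like that of Ref. [6], arranged so that the two rotations share one window. The new content is that the same two switching times also remove all calibrated coherent errors, including those caused by other ports (see Methods).

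The hypothesis is easy to check. The distance between two evolutions is at most the time integral of the difference between their fields. Suppose that leakage, line loading and port-to-port coupling together change the complex transmission by at most $\varepsilon$ times its open value. Let the weakest port receive the areas (2), let $g$ be the ratio of the largest gain to the smallest, and let all detunings be at most $\Delta$. For a layer of duration $T_0$, it then suffices that

$$6\pi g\,\varepsilon+\Delta T_0<\pi/4. \tag{3}$$

With the shape and peak amplitude of the 40 ns $\pi$ pulse of Ref. [1], the total area $6\pi$ takes 240 ns. Including gaps and edges gives $T_0\approx250$ ns. This is shorter than TDM for $N\ge7$, and 16 times shorter for $N=100$.

An on/off ratio of 30 dB gives $6\pi\varepsilon=0.596$. If leakage is the only transmission error, Eq. (3) then admits a 10% gain spread together with detunings up to 80 kHz. At 35 dB, the allowed detuning rises to 260 kHz. Within these margins, the crosstalk that Ref. [1] bounded at −30 dB causes no gate error at all.

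## Optimal trade-off between switching and speed

Dynamic dissipation is proportional to the number of transitions, so we next ask whether fewer than two per gate are possible. Let $T_k(N)$ be the infimum of all $T$ with the following property: every circuit on $N$ qubits, of any depth $L$, can be run with at most $kNL$ transitions and a total single-qubit time of at most $TL$. The waveform and the switching times may depend on the whole circuit. Define

$$\gamma_p(k)=1-\frac{\lfloor pk\rfloor}{2p-1},\qquad \gamma(k)=\sup_{p\ge1}\gamma_p(k). \tag{4}$$

**Theorem 2.** *Let $1\le k\le2$ and $\gamma=\gamma(k)$.*

*(a) With ideal ports on a combined drive and flux line, $T_k(N)\le CN^{\gamma}/\Omega$. With a microwave line alone, $T_k(N)\le CN^{2\gamma/(1+\gamma)}/\Omega$. The constant $C$ is absolute.*

*(b) For every $p$ with $\gamma_p(k)>0$, there is a $c>0$ such that $T_k(N)\ge cN^{\gamma_p(k)}/\Omega$ for all large $N$. The bound is attained by circuits of every depth divisible by $p$, in the sense that some such circuit needs at least this time per layer. It also holds if qubit $j$ sees the field $\Lambda_{j,s}\mathbf h+\Delta_j\hat z$ in switch state $s$, for any fixed $3\times3$ matrices with $\|\Lambda_{j,s}\|\le1$ and detunings $|\Delta_j|\le\Omega$.*

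*For ideal ports on a combined line, therefore, $\log T_k(N)/\log N\to\gamma(k)$.*

Equation (4) has a simple interpretation. A run of $p$ gates has $3p$ parameters, and its $p+1$ frames remove all but $2p-1$ of them. A fixed fraction of the qubits have at most $\lfloor pk\rfloor$ switching times available during the run. The shared waveform must make up the deficit for all of these qubits at once, and the worst run length sets the exponent.

Writing $\{pk\}$ for the fractional part,

$$\gamma_p(k)=1-\frac k2+\frac{\{pk\}-k/2}{2p-1}. \tag{5}$$

Hence $\gamma(k)\ge1-k/2$, and Table 1 follows. The trade-off has plateaus. For example, $\gamma$ is non-increasing and $\gamma_2=1/3$ for $k<3/2$, so $\gamma=1/3$ throughout $4/3\le k<3/2$.

**Table 1 | Optimal exponent of the layer time.** TDM has $k=2$ and exponent 1.

| Transitions per gate, $k$ | 1 | 5/4 | 4/3 | 3/2 | 7/4 | 2 |
|---|---|---|---|---|---|---|
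| Exponent, $\gamma(k)$ | 1/2 | 2/5 | 1/3 | 1/4 | 1/8 | 0 |

Three consequences follow.

- **Theorem 1 is optimal in its switching count.** Any average below two transitions per gate forces the layer time to grow as a power of $N$. Bounded differences in gain, isolation or frequency cannot be exploited to avoid this.
- **Switching and layer time can be reduced together.** At $k=1$, the transition count is half that of TDM and the layer time is $O(\sqrt N)$. A microwave line alone achieves $O(N^{2/3})$.
- **One transition is the floor for ideal ports.** Without a transition, a qubit receives either the identity or the one gate generated by the whole waveform. Frames do not change the tilt $\arccos(\hat z\cdot G\hat z)$ of a gate. A layer with $N$ distinct nonzero tilts therefore needs at least $N-1$ transitions.

We now consider what an implementation would require. The counts above exclude the logic that delivers the switching times, and constant-time operation needs this logic to act in parallel. A single address bus with one latch per port still gives an improvement. For resonant qubits and ports without memory, pausing the drive does not alter the gates. One can therefore apply Theorem 1 with abrupt edges and insert a pause of length $\tau$ at each transition. The layer then takes $240\text{ ns}+2N\tau$, or 5.2 ns per added qubit for $\tau=2.6$ ns, compared with 40 ns for TDM.

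The results also have limits. Theorem 1 requires a common qubit frequency and calibrated responses, and it gives existence of the windows rather than an algorithm. Without port-to-port coupling, finding them amounts to $N$ separate equations in two unknowns. We do not bound decoherence, timing jitter or leakage to higher transmon levels, and fast edges or pauses can increase that leakage. Theorem 2 is asymptotic, its constants are not optimized, and it concerns exact gates. For a fixed error tolerance, the time stops growing with $N$ (see Methods). Finally, the energy of an individual transition is unchanged, so running layers more often still raises the dissipated power.

## Conclusions

On/off ports can apply arbitrary single-qubit gates to any number of qubits in constant time, with the switching count of TDM and with exact cancellation of calibrated crosstalk at the isolation already achieved by cryo-CMOS devices. No smaller switching count permits constant time. Between one and two transitions per gate, the optimal exponent is given by Eq. (4). The exponent for a microwave line alone remains open between the two bounds of Theorem 2.

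## Methods

### Existence of exact windows (Theorem 1)

**Switching times and pulse areas.** Write the reference transmission of a port as $r(t-t_{\rm on})\,\bar r(t-t_{\rm off})$. Here $r$ rises monotonically from 0 to 1 on $[0,\tau]$, and $\bar r$ falls from 1 to 0 on the same interval. Because of the gaps, an edge overlaps at most one pulse.

The area $\alpha$ transmitted from the first pulse of a window depends only on $t_{\rm on}$. It is continuous and strictly monotone between zero and the full area. The same holds for the area $\beta$ transmitted from the second pulse, as a function of $t_{\rm off}$. The switching times are thus continuous functions of $(\alpha,\beta)$. A window across pulses 1 and 2 gives $\tilde U=X(\beta)Y(\alpha)$, and a window across pulses 2 and 3 gives $\tilde U=Y(\beta)X(\alpha)$.

**A continuous family of reference windows.** For a target $V$, let $v=V^{-1}\hat z$, and let $D$ be the closed spherical cap of angular radius $\eta$ about $v$. We construct a window that depends continuously on $w\in D$ and satisfies $\tilde Uw=\hat z$.

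*Case 1: $v$ is at least $\pi/4$ from both $\pm\hat y$.* The equation $X(\beta)Y(\alpha)w=\hat z$ reads

$$w=(-\sin\alpha\cos\beta,\ \sin\beta,\ \cos\alpha\cos\beta). \tag{6}$$

These are spherical coordinates with poles $\pm\hat y$ and latitude $\beta\in(-\pi/2,\pi/2)$. The point $v$ is within $\pi/4$ of the equator. Hence $D$ lies in the open hemisphere centred on the equatorial point nearest to $v$. On $D$, both coordinates are therefore continuous, and $\alpha$ ranges over a closed interval shorter than $\pi$.

For any integer $m$, Eq. (6) is unchanged when $\alpha$ is replaced by $\alpha+m\pi$ and $\beta$ is replaced by $\beta+2\pi$ ($m$ even) or $\pi-\beta$ ($m$ odd). Choose $m$ so that the interval begins in $(0,\pi]$. Then $0<\alpha<2\pi$ and $\pi/2<\beta<5\pi/2$ throughout $D$. These areas are available from pulses 1 and 2.

*Case 2: $v$ is within $\pi/4$ of $\hat y$ or $-\hat y$.* Now $D$ lies in one of the open hemispheres $y>0$ and $y<0$. The equation $Y(\beta)X(\alpha)w=\hat z$ reads

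$$w=(-\sin\beta,\ \sin\alpha\cos\beta,\ \cos\alpha\cos\beta). \tag{7}$$

With $\pi/2<\beta<3\pi/2$, the ranges $\pi<\alpha<2\pi$ and $0<\alpha<\pi$ parametrize these two hemispheres homeomorphically. These areas are available from pulses 2 and 3.

**Simultaneous correction.** Carry out this construction for every qubit. A point $\mathbf w\in D_1\times\dots\times D_N$ then fixes all switching times continuously. Define

$$\Phi_j(\mathbf w)=\tilde U_j(w_j)^{-1}\,U_j(\mathbf w)\,v_j. \tag{8}$$

The rotation $\tilde U_j^{-1}U_j$ has angle at most $\eta$, so $\Phi_j(\mathbf w)\in D_j$. Thus $\Phi$ maps a product of closed discs continuously into itself, and Brouwer's theorem gives a fixed point.

At the fixed point, $U_jv_j=\tilde U_jw_j=\hat z$ for all $j$. Hence $U_jV_j^{-1}$ fixes $\hat z$ and is a $Z$ rotation. ∎

### Reachable frames with one or two transitions

From here on, $\Omega=1$. An *arc* is a curve $\theta\mapsto Z(a)R(\theta)Z(b)$ with $0\le\theta\le2\pi$, where $a$ and $b$ are fixed and $R$ rotates about a fixed transverse axis. A set of angles is *$\rho$-dense* if it meets every closed interval of length $\rho$ on the circle.

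We will use the following observation. If $S$ is $\rho$-dense, then $S\pm\{0,\rho/q,\dots,(q-1)\rho/q\}$ is $\rho/q$-dense, for either sign. Indeed, the $q$ corresponding translates of an interval of length $\rho/q$ tile an interval of length $\rho$.

**Lemma 1 (one transition).** *Let $0<\delta\le\rho$ and $\rho'=\rho/(M\delta)\le1$. There is a family of at most $16M$ arcs with the following property. For every $\theta\in[0,\pi]$ and every $\rho$-dense set $B$, there is a $\rho'$-dense set of angles $a$ for which $Z(a)X(\theta)Z(b)$ lies within $\delta$ of the family for some $b\in B$.*

*Proof.* Let $n=\lceil2\pi/\rho'\rceil\le8/\rho'$. Take the arcs $Z(a_i)X(\cdot)Z(b_i)$ with

$$a_i=2\pi i/n,\qquad b_i=i\delta/n,\qquad 0\le i<\lfloor n\rho/\delta\rfloor+n.$$

There are at most $2n\rho/\delta\le16M$ of them.

Choose $b\in B\cap[0,\rho]$. The $n$ consecutive indices starting at $\lfloor nb/\delta\rfloor$ satisfy $|b_i-b|\le\delta$. For each of them, $Z(a_i)X(\theta)Z(b)$ is within $\delta$ of arc $i$. Their angles $a_i$ run through all multiples of $2\pi/n$, which form a $\rho'$-dense set. ∎

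**Lemma 2 (two transitions).** *Let $0<\rho\le1$ and $M\ge1$. There are two families of $O(M)$ arcs with the following property. For every $\theta\in[0,\pi]$ and every $\rho$-dense set $B$, there is a $\rho/M^2$-dense set of angles $a$ for which $Z(a)X(\theta)Z(b)=F_2F_1$, with $b\in B$, $F_1$ on the first family and $F_2$ on the second.*

*Proof.* Let $R$ rotate about $e=(\cos\frac\pi3,\sin\frac\pi3,0)$. A rotation $Q$ has the form $R(\beta)X(\alpha)$ whenever $e\cdot Q\hat x=1/2$. In that case some $R(\beta)$ takes $\hat x$ to $Q\hat x$, and $R(-\beta)Q$ fixes $\hat x$.

For $Q=Z(a)X(\theta)Z(b)$, put $\psi=\pi/3-a$ and $s=\sin^2(\theta/2)$. The condition becomes

$$(1-s)\cos(\psi-b)+s\cos(\psi+b)=\tfrac12. \tag{9}$$

The substitution $(b,s)\to(-b,1-s)$ preserves Eq. (9), so we may assume $s\le1/2$. Set $\xi=\psi+b$ and $\zeta=\psi-b$. For $|\xi|\le0.4$, Eq. (9) gives

$$\cos\zeta=\frac{\frac12-s\cos\xi}{1-s}\in\left[0,\tfrac12\right].$$

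On the branch $\zeta\in[\pi/3,\pi/2]$,

$$\left|\frac{d\zeta}{d\xi}\right|=\frac{s}{1-s}\,\frac{|\sin\xi|}{\sin\zeta}\le\frac{0.8}{\sqrt3}<\frac12.$$

Both $\psi$ and $b$ therefore have $\xi$-derivatives in $[1/4,3/4]$. For every $\theta$, we obtain a monotone solution $a=f(b)$ on an interval $J$, with $|f'|\le3$ and with $f(J)$ of length at least $0.2$.

Let $q=\lceil30M\rceil$ and $\chi=3\rho/q\le0.1$. The two families are

$$X(\cdot)\,Z(i\rho/q)\qquad\text{and}\qquad Z(i'\chi/q+0.1m)\,R(\cdot),$$

with $0\le i,i'<q$ and $0\le m<63$. For any $\tilde b\in J$, their products include $Z(a)X(\theta)Z(b)$ with

$$b=\tilde b+i\rho/q,\qquad a=f(\tilde b)+i'\chi/q+0.1m.$$

The values of $\tilde b$ for which some $i$ gives $b\in B$ form a $\rho/q$-dense set. The images under $f$ of those in $J$ meet every subinterval of $f(J)$ of length $\chi$.

Now take any interval $I$ of length $\chi/q$. Its translates by $-i'\chi/q$ tile an interval of length $\chi\le0.1$. A further translation by $-0.1m$, for a suitable $m$, places this interval inside $f(J)$. Hence $I$ contains an admissible $a$. Finally, $\chi/q=3\rho/q^2\le\rho/M^2$. ∎

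### Construction of the broadcast waveform (Theorem 2a)

**Switching pattern.** Every port starts closed and makes

$$k_\ell=\lfloor\ell k\rfloor-\lfloor(\ell-1)k\rfloor\in\{1,2\}$$

transitions in layer $\ell$. The total is $N\lfloor Lk\rfloor\le kNL$. Any $p$ consecutive terms sum to at least $\lfloor pk\rfloor$, which is at least $(2p-1)(1-\gamma)$ by Eq. (4). Note also that $0\le\gamma\le1/2$.

Define a recursion of the type used for queues [12]:

$$x_0=1-\gamma,\qquad x_\ell=\min\{1-\gamma,\ x_{\ell-1}+k_\ell-2(1-\gamma)\}. \tag{10}$$

Then $x_\ell\ge0$ for all $\ell$. To see this, suppose that the sequence last equalled $1-\gamma$ at index $\ell-p$, with $p\ge1$. Then $x_\ell=k_{\ell-p+1}+\dots+k_\ell-(2p-1)(1-\gamma)\ge0$.

For a parameter $\lambda\ge1$, set

$$M=\lambda^\gamma,\qquad\delta=\lambda^{\gamma-1},\qquad\rho_\ell=\lambda^{-x_\ell}\in[\delta,1].$$

Equation (10) gives $\rho_\ell=\rho_{\ell-1}/(M\delta)$ when $k_\ell=1$, and $\rho_\ell\ge\rho_{\ell-1}/M^2$ when $k_\ell=2$. To layer $\ell$ we assign the arcs of Lemma $k_\ell$, with $\rho=\rho_{\ell-1}$. These arcs do not depend on the gates, so they serve all qubits.

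**Choice of frames.** Fix a qubit and write $G_\ell=Z(\mu_\ell)X(\theta_\ell)Z(\nu_\ell)$ with $\theta_\ell\in[0,\pi]$. The gate required by Eq. (1) is $Z(a)X(\theta_\ell)Z(b)$, where $a=\varphi_\ell+\mu_\ell$ and $b=\nu_\ell-\varphi_{\ell-1}$.

Let $S_0$ be the whole circle. Let $S_\ell$ consist of the frames $\varphi_\ell$ for which some $\varphi_{\ell-1}\in S_{\ell-1}$ makes the required gate

- lie within $\delta$ of the arcs, if $k_\ell=1$;
- equal a product $F_2F_1$ of points on the two families, if $k_\ell=2$.

Translations and reflections preserve density, so the lemmas show inductively that $S_\ell$ is $\rho_\ell$-dense. In particular, $S_L$ is nonempty. Choosing $\varphi_L\in S_L$ and working backwards fixes all frames. We do this for every qubit.

**Waveform.** Let $W(t)$ be the evolution generated by the line during a layer. Any path of speed at most one can be realized, and we use closed loops based at the identity. All ports begin the layer in the same state. The resulting gates are:

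| Initial state | One transition, at $t$ | Two transitions, at $t_1\le t_2$ |
|---|---|---|
| open | $W(t)$ | $W(t_2)^{-1}W(t_1)$ |
| closed | $W(t)^{-1}$ | $W(t_2)W(t_1)^{-1}$ |

Inversion is an isometry, so either $W$ or $W^{-1}$ can be made to follow a prescribed curve in the same time.

If $k_\ell=2$, we let the right-hand factor trace the first family, and then let the left-hand factor trace the second. Successive arcs are joined by geodesics of length at most $\pi$. Every required product is obtained exactly, in time $O(M)$.

If $k_\ell=1$, we let the relevant factor trace the arcs of Lemma 1. For each qubit, we add an out-and-back detour from the nearest point of the arcs to its required gate, and we switch its port at the tip of the detour. This is the idea behind the classical strip bound for travelling-salesman tours [13]. Each detour has length at most $2\delta$ and does not alter the rest of the loop. All gates are exact, and the layer takes time $O(M+N\delta)$. Choosing $\lambda=N$ gives $O(N^\gamma)$.

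**Microwave line alone.** Every arc and every inverted arc is generated by a transverse field. Joins take time at most $3\pi$, by an $XYX$ Euler decomposition. The $x$ and $y$ generators span all rotations together with their commutator. By the ball–box theorem [14], any rotation of angle at most $\delta\le1$ can therefore be generated transversally in time $O(\sqrt\delta)$. The layer takes time $O(M+N\sqrt\delta)$, and choosing $\lambda=N^{2/(1+\gamma)}$ gives $O(N^{2\gamma/(1+\gamma)})$. ∎

If an error $\delta$ per gate is acceptable, the detours can be omitted. The layer time is then $O(\delta^{-\gamma/(1-\gamma)})$ for every $N$, on either type of line.

### Lower bound on the layer time (Theorem 2b)

The proof uses metric entropy [15]. Lloyd and Montangero [16] used a related counting argument to bound the duration of quantum control. Here the count must also cover a different set of switching times for every qubit.

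Fix $p$, and put $K=\lfloor pk\rfloor$ and $d=2p-1$. Then $\gamma_p=1-K/d<1/2$. Let $1\le T\le\sqrt N$ and $\delta=T/N$. Constants $C$ may depend on $p$ and $k$ and may change between occurrences.

Write $P_{\mathbf h}(t',t;z)$ for the evolution from $t$ to $t'$ under the field $\Lambda\mathbf h+\Delta\hat z$. Here $z=(\Lambda,\Delta)$ ranges over the bounded subset of $\mathbb R^{10}$ specified in the theorem.

**Lemma 3.** *There is a set of at most $e^{CN}$ waveforms on $[0,T]$ such that every waveform $\mathbf h$ has a representative $\mathbf h'$ in the set with $\mathrm{dist}(P_{\mathbf h},P_{\mathbf h'})\le C\delta$ for all $t$, $t'$ and $z$.*

*Proof.* Divide the time interval into at most $2T$ cells of length at most one, and give each cell two labels.

The first label records the integral of $\mathbf h$ from the start of the cell, sampled at spacing $\delta$ and rounded to multiples of $\delta$. Successive records differ by a bounded number of steps, so there are $e^{C/\delta}$ possible labels. If two waveforms share this label, their integrals differ by at most $C\delta$ throughout the cell. Their generators $H,H'$ and evolutions $P,P'$ satisfy

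$$P'^{-1}P-I=\int P'^{-1}(H-H')P\,dt.$$

Since $P$ and $P'$ have bounded derivatives, integration by parts bounds this by $C\delta$ on every subinterval of the cell, uniformly in $z$.

The second label records the evolution across the whole cell, as a function of $z$, to accuracy $1/N$. The generator is linear in $z$. The $r$th term of the Dyson series is thus a homogeneous polynomial of degree $r$ in $z$, with norm at most $C^r/r!$. It suffices to keep degrees up to $O(\log2N)$. This leaves $O(\log^{10}2N)$ bounded coefficients, each needed to $O(\log2N)$ bits. There are therefore $\exp(C\log^{11}2N)$ possible labels.

Choose one representative for every sequence of labels that occurs. Their number is at most

$$\exp\!\big(CT/\delta+CT\log^{11}2N\big)\le e^{CN},$$

because $T/\delta=N$ and $T\le\sqrt N$. Any evolution consists of at most two partial cells and at most $2T$ whole cells. Its error is at most $C\delta+CT/N\le C\delta$. ∎

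**A hard block of layers.** Let $\kappa=\frac12[1-pk/(K+1)]$, which is positive. Call a protocol for $p$ layers *cheap* if it takes total time at most $T$ and at least $\kappa N$ qubits use at most $K$ transitions each. Transitions during entangling gates are assigned to the layer boundaries. Draw all $pN$ target gates independently from the Haar measure.

Fix a representative from Lemma 3, together with the layer boundaries rounded to multiples of $\delta$. There are at most $e^{CN}(N+1)^p$ such choices.

For a qubit with at most $K$ transitions, round its switching times and its $p+1$ frames to multiples of $\delta$. Including the initial switch state, there are at most $CN^K\delta^{-(p+1)}$ possibilities. By Lemma 3 and Eq. (1), each possibility determines the $p$ targets of that qubit to within $C\delta$. Such a neighbourhood in $SO(3)^p$ has measure at most $C\delta^{3p}$. The probability that the qubit can be served is therefore at most

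$$CN^K\delta^{2p-1}=C\,(T/N^{\gamma_p})^{d}. \tag{11}$$

For a fixed representative and fixed boundaries, these events are independent between qubits. Take $T=c_0N^{\gamma_p}$, with $c_0\le1$ small enough that (11) is below one. For large $N$, we have $1\le T\le\sqrt N$. A union bound over the representatives, the boundaries and the at most $2^N$ sets of qubits gives

$$\Pr(\text{a cheap protocol exists})\le e^{CN}(N+1)^p\,2^N\,(Cc_0^{\,d})^{\kappa N}. \tag{12}$$

For sufficiently small $c_0$, this is at most $e^{-N}$. Almost all blocks of $p$ layers thus have no cheap protocol. Fix one such block.

**Deep circuits.** Repeat this block any number of times. Each repetition either lasts longer than $T$ or uses more than $(1-\kappa)(K+1)N$ transitions. The budget is $pkN=(1-2\kappa)(K+1)N$ transitions per repetition on average. At most a fraction $(1-2\kappa)/(1-\kappa)$ of the repetitions can therefore be of the second kind, and at least a fraction $\kappa$ last longer than $T$.

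The mean time per layer is at least $\kappa T/p=cN^{\gamma_p}$, with $c=\kappa c_0/p$. Taking the supremum over $p$ and combining with part (a) gives the limit stated in Theorem 2 for $k<2$. For $k=2$, it follows from part (a) and the time $\pi/\Omega$ needed for an $X(\pi)$ gate. ∎
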